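\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{propo}[lem]{Proposition}
\newtheorem{corol}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\begin{document}

\begin{center}
{\Large\bf On the multiplicity of crossing limit cycles in the double diagonalizable configuration: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
{\bf Abstract}
\end{center}
Arakaki and Panazzolo proved that two is the sharp bound for the multiplicity of the crossing limit cycles of a planar piecewise linear vector field made of two saddles or proper nodes separated by a line. We give a short elementary proof. The midpoint of the chord of a half-return arc, as a function of half the length of the chord, satisfies a third order differential equation without parameters. This equation obeys a comparison principle. Following it back to the fold points, we find that two half-return maps with a contact of order three off the diagonal must agree. The same argument shows that there are at most two crossing limit cycles in total, counted with multiplicity, whenever neither component has a focus or a center in its own closed half-plane.

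\bigskip

\noindent{\small{\bf Key-words}: Piecewise linear vector fields, Limit cycles, Multiplicity, Poincar\'e half-maps, Comparison principle}

\noindent{\small{\bf 2020 Mathematics Subject Classification:} 34A36, 34C07, 34C05}

\tableofcontents

\section{Introduction and statement of the main results}

Hilbert's 16th Problem asks how many limit cycles a planar polynomial vector field can have. Its simplest nonsmooth analogue concerns the vector fields
\begin{equation}\label{eq:X}
X=\begin{cases}X_+&\text{on }\{y>0\},\\ X_-&\text{on }\{y<0\},\end{cases}
\end{equation}
where $X_+$ and $X_-$ are linear, with constant terms allowed. An orbit is \emph{crossing} if, wherever it meets $\Sigma=\{y=0\}$, both $X_+$ and $X_-$ are transverse to $\Sigma$ and point to the same side \cite{Filippov}. By a \emph{limit cycle} we mean an isolated crossing closed orbit. Its \emph{multiplicity} is the order of the corresponding zero of the displacement function.

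There is at most one limit cycle when $X$ is continuous \cite{FPRT} and, more generally, when it has no sliding region \cite{CFNsewing}. Examples with three limit cycles were given in \cite{HuanYang,LlibrePonce}. Carmona, Fern\'andez-S\'anchez and Novaes \cite{CFN} obtained the uniform bound eight, and a recent preprint of Xu and Yu \cite{XuYu} lowers it to three. For two nodes, Chen and Liu \cite{ChenLiu} obtained the bound two, multiplicities included.

Following Arakaki and Panazzolo \cite{AP}, we call $X$ \emph{double diagonalizable}, or of \emph{D-D type}, if the linear parts of $X_+$ and $X_-$ are invertible and diagonalizable over $\mathbb R$. Our purpose is to give a short proof of their main theorem.

\begin{main}[Arakaki--Panazzolo]\label{Teo:A}
A limit cycle of a vector field \eqref{eq:X} of D-D type has multiplicity one or two, and multiplicity two does occur.
\end{main}

One more paragraph of proof gives a global bound for a larger class. We call $X$ \emph{admissible} if $X_+$ has no focus or center in $\{y\geqslant0\}$ and $X_-$ has no focus or center in $\{y\leqslant0\}$. Every vector field of D-D type is admissible.

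\begin{main}\label{Teo:B}
An admissible vector field \eqref{eq:X} has at most two limit cycles, counted with multiplicity.
\end{main}

Theorem \ref{Teo:B} contains the result of \cite{ChenLiu}. As far as we know, it is new for two saddles and for a saddle and a node.

The proof of Theorem \ref{Teo:A} in \cite{AP} reduces the problem to the global injectivity of a transcendental map of two variables. The level curves of one component of this map are described, and the sign of its Jacobian is found through integral representations, differential equations for moment ratios and Korkine's identity. None of these steps is needed here. We differentiate the equation of a half-return map until its parameters disappear (Lemmas \ref{Lema:ode} and \ref{Lema:F}), and we compare two solutions of the resulting equation (Proposition \ref{Propo:key}).

Several ingredients come from earlier work, although we prove all that we use. Lemma \ref{Lema:integral} is a case of the integral characterization of Carmona and Fern\'andez-S\'anchez \cite{CF}. The second derivative of a half-return map, its sign and the Taylor expansion at the fold were obtained, in other coordinates, in \cite{CFGN}. The formulation in terms of contacts is that of \cite{AP}.

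The closest work in method is that of Xu and Yu \cite[Sections 3 and 4]{XuYu}. They use the midpoint and the half-length of the chord as coordinates, find a parameter-free formula for the third derivative, and show that it is monotone in the relative position of the fold. They deduce that the normalized second derivatives of two half-return maps of different shapes agree for at most one value of the slope. This gives three limit cycles, but it leaves room for a triple one. What we add is a variable in which the equation is monotone in the slope as well. Two solutions can then be compared at equal half-length all the way back to the folds, where the midpoint is known, and this excludes the remaining value. The comparison is of the classical type due to Kamke \cite{Kamke}.

The paper is organized as follows. Section \ref{S:half} relates limit cycles to contacts between half-return curves, states a bound on these contacts (Theorem \ref{Teo:C}) and deduces Theorem \ref{Teo:A}. Section \ref{S:contact} proves that bound. Section \ref{S:examples} gives the examples showing sharpness. Section \ref{S:count}, which is not needed for Theorem \ref{Teo:A}, proves Theorem \ref{Teo:B}.

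\section{Half-return maps via midpoint functions}\label{S:half}

\subsection{Half-return arcs of linear vector fields}

Let $Y$ be one of the components of an admissible vector field, and let $M$ be the matrix of its linear part. A \emph{half-return arc} is an orbit arc of $Y$ that joins two points $(a,0)$ and $(b,0)$, is transverse to $\Sigma$ at both, and otherwise lies in the open half-plane assigned to $Y$.

\begin{lem}\label{Lema:integral}
If $Y$ has a half-return arc, then there are a number $r$ and a real polynomial $W(u)=1+\alpha u+\beta u^2$ such that the endpoints $a<b$ of every half-return arc satisfy
\[
a<r<b,\qquad W>0\ \text{ on }[a-r,b-r],\qquad \int_{a-r}^{b-r}\frac{u\,du}{W(u)}=0.
\]
\end{lem}

\begin{proof}
Let $\gamma$ be such an arc. The vertical component of $Y$ on $\Sigma$ is affine and has opposite signs at $a$ and $b$. It is therefore a nonzero multiple of $x-r$, with $a<r<b$.

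Let $\Delta$ be the compact region bounded by $\gamma$ and its chord, and put $V=\det(Y,MY)$, a polynomial of degree at most two. Suppose that $V(z)=0$ for some $z\in\Delta$. Then $Y(z)$ is a multiple of a real eigenvector $e$ of $M$; when $Y(z)=0$, such an eigenvector exists by admissibility. Hence the line $z+\mathbb Re$ is invariant. Like every line through a point of $\Delta$, it meets $\gamma$. So it contains $\gamma$, which is absurd.

Thus $V\neq0$ on $\Delta$. By the Cayley--Hamilton theorem, the derivative of $V$ along $Y$ is $\det(Y,M^2Y)=(\operatorname{tr}M)V$, so $Y/V$ has zero divergence. Its flux through $\gamma$ vanishes, and hence so does its flux through the chord. This is the assertion, with $W(u)=V(r+u,0)/V(r,0)$.
\end{proof}

The point $(r,0)$ is the \emph{fold} of $Y$.

\subsection{Midpoint functions}

Let $W(u)=1+\alpha u+\beta u^2$ with arbitrary real $\alpha,\beta$. Let $J$ be the largest open interval containing $0$ on which $W>0$, and set
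\[
h(u)=\int_0^u\frac{s\,ds}{W(s)},\qquad u\in J.
\]
The function $h$ has a single critical point, a nondegenerate minimum at $0$, and tends to $+\infty$ at both ends of $J$. Hence $g(u)=\operatorname{sign}(u)\sqrt{h(u)}$ is an analytic diffeomorphism from $J$ onto $\mathbb R$. The map $\sigma(u)=g^{-1}(-g(u))$ is an analytic involution with $\sigma(0)=0$ and $\sigma'<0$, and $h(u)=h(v)$ holds exactly when $v=u$ or $v=\sigma(u)$.

Since $\sigma'<0$, the half-length $t=(u-\sigma(u))/2$ is an analytic coordinate on $J$. It ranges over an interval $(-t^*,t^*)$, with $0<t^*\leqslant\infty$.

\begin{defi}
The \emph{midpoint function} of $W$ is $c=(u+\sigma(u))/2$, regarded as a function of $t$.
\end{defi}

It is even and analytic, and $c'=(1+\sigma')/(1-\sigma')$. Thus
\[
h(c+t)=h(c-t),\qquad c(0)=0,\qquad |c'|<1,
\]
and in particular $|c|<t$ for $t>0$. For $\lambda\neq0$, the midpoint function of $W(u/\lambda)$ is $\lambda c(t/\lambda)$. Taking $\lambda=-1$ shows that $-c$ is also a midpoint function. Throughout, we write
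\[
p=c',\qquad w=t^2-c^2.
\]

\begin{lem}\label{Lema:ode}
On $(0,t^*)$ we have $w+\beta w^2>0$ and
\begin{gather}
\frac{1+p}{t-c}-\frac{1-p}{t+c}+2\beta(tp-c)=2\alpha,\label{eq:first}\\
(w+\beta w^2)\,p'=2c\,(1-p^2).\label{eq:second}
\end{gather}
Moreover, either $c\equiv0$, or $c$, $p$ and $p'$ have one and the same nonzero sign on $(0,t^*)$.
\end{lem}

\begin{proof}
The function $\Psi(u)=1/h'(u)=1/u+\alpha+\beta u$ has the sign of $u$ on $J\setminus\{0\}$. Hence
\[
0<\Psi(c+t)-\Psi(c-t)=2t\,(1/w+\beta),
\]
which gives the inequality. Differentiating $h(c+t)=h(c-t)$, we get
\[
(1+p)\Psi(c-t)+(1-p)\Psi(c+t)=0,
\]
which is \eqref{eq:first}. The derivative of \eqref{eq:first} is
\[
2t\Bigl(\frac1w+\beta\Bigr)p'=(1-p^2)\Bigl(\frac1{(t-c)^2}-\frac1{(t+c)^2}\Bigr)=(1-p^2)\frac{4tc}{w^2},
\]
which is \eqref{eq:second}.

By \eqref{eq:second}, $c''=p'$ has the sign of $c$. So $c^2$ is convex, and it vanishes at $0$. If $c(t_1)=0$ for some $t_1>0$, then $c=0$ on $[0,t_1]$, and $c\equiv0$ by analyticity. Otherwise $c$ has a constant sign on $(0,t^*)$, and convexity gives $2cp=(c^2)'\geqslant c^2/t>0$.
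\end{proof}

\subsection{Limit cycles as contacts}

Given $r\in\mathbb R$ and $W$ as above, the \emph{half-return curve} $\Gamma(r,W)$ is the graph, in the $(a,b)$-plane, of the decreasing involution $a\mapsto r+\sigma(a-r)$. In the linear coordinates $t=(b-a)/2$ and $m=(a+b)/2$, it is the graph
\begin{equation}\label{eq:graph}
m=r+c(t),\qquad |t|<t^*.
\end{equation}
The separatrices of triple polar forms studied in \cite{AP} are the half-return curves for which $W$ has two distinct real roots.

The graphs of two analytic functions have a \emph{$k$-contact} at a point if the difference of the functions vanishes there to order at least $k$. The contact is \emph{exact} if the order equals $k$. These notions do not depend on the local analytic coordinates in which the two curves are written as graphs.

\begin{corol}\label{Corol:cycles}
Let $X$ be an admissible vector field with a limit cycle, and let $\Gamma_\pm=\Gamma(r_\pm,W_\pm)$ be the curves attached to $X_\pm$ by Lemma \ref{Lema:integral}. Every limit cycle meets $\Sigma$ at exactly two points $a<b$, and $(a,b)$ is an isolated point of $\Gamma_+\cap\Gamma_-$. The multiplicity of the cycle is the exact order of contact of $\Gamma_+$ and $\Gamma_-$ at $(a,b)$.
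\end{corol}

\begin{proof}
Let $\sigma_\pm$ be the involution with graph $\Gamma_\pm$. By Lemma \ref{Lema:integral}, it exchanges the endpoints of every half-return arc of $X_\pm$. So the first return map on upward crossing points is a restriction of $\sigma_-\circ\sigma_+$. This map is increasing, so its periodic points are fixed, and a limit cycle consists of two arcs. By transversality, the points near $a$ are also endpoints of half-return arcs of both components. The displacement function near $a$ is therefore $\sigma_+-\sigma_-$.
\end{proof}

The next statement contains \cite[Theorem 2]{AP}. Only its second case is needed for Theorem \ref{Teo:A}.

\begin{main}\label{Teo:C}
Suppose that two distinct half-return curves have either
\begin{itemize}
\item[1.] a $5$-contact at a point of the diagonal $\{a=b\}$, or
\item[2.] a $3$-contact at a point off the diagonal.
\end{itemize}
Then they are nested open intervals of a line $a+b=\mathrm{const}$.
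\end{main}

\begin{proof}[Proof of Theorem \ref{Teo:A}]
By Corollary \ref{Corol:cycles}, a limit cycle of multiplicity at least three gives a $3$-contact of $\Gamma_+$ and $\Gamma_-$ at an isolated intersection point off the diagonal. By Theorem \ref{Teo:C}, the two curves coincide near that point, a contradiction. A vector field of D-D type with a double limit cycle is given in Subsection \ref{Ex:2}.
\end{proof}

\section{Contact between half-return curves}\label{S:contact}

In this section $c_1$ and $c_2$ are the midpoint functions of two polynomials $W_i=1+\alpha_iu+\beta_iu^2$, $i=1,2$.

\subsection{Contact of order 5 on the diagonal}

\begin{propo}\label{Propo:diag}
If $c_1-c_2=O(t^5)$ as $t\to0$, then either $c_1$ and $c_2$ vanish identically or $W_1=W_2$.
\end{propo}

\begin{proof}
Write \eqref{eq:first} as $tp+c=\bigl(\alpha-\beta(tp-c)\bigr)(t^2-c^2)$ and substitute $c=\gamma_2t^2+\gamma_4t^4+O(t^6)$. We obtain
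\begin{equation}\label{eq:jet}
3\gamma_2=\alpha,\qquad 5\gamma_4=-\alpha\gamma_2^2-\beta\gamma_2.
\end{equation}
Hence $\alpha_1=\alpha_2$. If this number is not zero, then also $\beta_1=\beta_2$. If it is zero, then both functions $h$ are even, and $c_1$ and $c_2$ vanish.
\end{proof}

\subsection{Contact of order 3 off the diagonal}

The parameter $\alpha$ is absent from \eqref{eq:second}. One more differentiation removes $\beta$.

\begin{lem}\label{Lema:F}
Let $c$ be a midpoint function that is positive on $(0,t^*)$. On this interval, the positive function $S=(1+p)(1-p^2)/p'$ satisfies
\begin{equation}\label{eq:third}
S'=F(t,c,p,S):=S\,\bigl[(1-p)P+pQ\bigr]-(1+p)\,\frac{t-c}{c},
\end{equation}
where
\[
P=\frac{4t}{t^2-c^2},\qquad Q=\frac4{t+c}-\frac1c .
\]
In the region $0<c<t$, $0<p<1$, $S>0$, the function $F$ is strictly increasing in $c$ and strictly decreasing in $p$.
\end{lem}

\begin{proof}
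Put $R=(1-p^2)/p'$, so that \eqref{eq:second} reads $2cR=w+\beta w^2$. We differentiate this identity, using $w'=2(t-cp)$ and $1+2\beta w=4cR/w-1$:
\[
pR+cR'=(t-cp)\Bigl(\frac{4cR}{w}-1\Bigr).
\]
Equivalently,
\[
R'=R\Bigl[\frac{4(t-cp)}{w}-\frac pc\Bigr]-\frac tc+p.
\]
Since $t-cp=(1-p)t+p(t-c)$, the bracket equals $(1-p)P+pQ$. From $S=(1+p)R$ and $p'R=1-p^2$ we get $S'=(1+p)(R'+1-p)$, which is \eqref{eq:third}.

As $c$ increases, $P$ increases and $(t-c)/c$ decreases. Also $\partial_cQ=1/c^2-4/(t+c)^2>0$, because $t+c>2c$. So $F$ increases with $c$. Finally, $Q<4/(t+c)<P$, so $\partial_pF=S(Q-P)-(t-c)/c<0$.
\end{proof}

\begin{propo}\label{Propo:key}
If $c_1'(t_0)=c_2'(t_0)$ and $c_1''(t_0)=c_2''(t_0)$ for some $t_0>0$, then either $c_1$ and $c_2$ vanish identically or $W_1=W_2$.
\end{propo}

\begin{proof}
By Lemma \ref{Lema:ode}, either both functions vanish identically or they have the same nonzero sign. Changing both signs if necessary, we may assume that $c_i$, $p_i$ and $p_i'$ are positive on $(0,t_0]$. Then $S_1$ and $S_2$ are defined there, and $S_1(t_0)=S_2(t_0)$.

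If $c_1(t_0)=c_2(t_0)$, then \eqref{eq:second} at $t_0$ gives $\beta_1=\beta_2$, and \eqref{eq:first} gives $\alpha_1=\alpha_2$. By symmetry, it remains to exclude $c_1(t_0)>c_2(t_0)$. Suppose that this inequality holds. By Lemma \ref{Lema:F}, at each point of $(0,t_0]$,
\begin{equation}\label{eq:comparison}
c_1>c_2,\quad p_1\leqslant p_2,\quad S_1=S_2\qquad\Longrightarrow\qquad S_1'>S_2'.
\end{equation}
This applies at $t_0$, so $S_1<S_2$ on some interval $(t_1,t_0)$. Choose $t_1\geqslant0$ as small as possible.

Let $\Phi$ be a primitive of the positive function $1/((1+p)(1-p^2))$ on $(-1,1)$. The difference $\Phi(p_1)-\Phi(p_2)$ vanishes at $t_0$, and its derivative $1/S_1-1/S_2$ is positive on $(t_1,t_0)$. Hence $p_1<p_2$ on $[t_1,t_0)$. So $c_1-c_2$ decreases on $[t_1,t_0]$, and therefore $c_1(t_1)>c_2(t_1)$.

Since $c_1(0)=c_2(0)=0$, we must have $t_1>0$. By minimality, $S_1(t_1)=S_2(t_1)$. Now \eqref{eq:comparison} applies at $t_1$ and gives $S_1>S_2$ just to the right of $t_1$. This is a contradiction.
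\end{proof}

\begin{proof}[Proof of Theorem \ref{Teo:C}]
Let the curves be $\Gamma(r_i,W_i)$, $i=1,2$. By \eqref{eq:graph}, the even function $r_1+c_1-r_2-c_2$ vanishes to order at least $5$ at $0$, or to order at least $3$ at some $t_0>0$. By Proposition \ref{Propo:diag} or Proposition \ref{Propo:key}, either $W_1=W_2$ or both $c_i$ vanish. In both cases $r_1=r_2$. The curves are distinct, so $W_1\neq W_2$ and both $c_i$ vanish. The curves are then intervals of the line $a+b=2r_1$, both symmetric about $(r_1,r_1)$, and so they are nested.
\end{proof}

\section{Examples}\label{S:examples}

\subsection{An exact 4-contact on the diagonal}

Take $W_1=1+u-u^2$ and $W_2=1+u-2u^2$, each of which has two distinct real roots. By \eqref{eq:jet}, $c_2-c_1=t^4/15+O(t^6)$. So $\Gamma(0,W_1)$ and $\Gamma(0,W_2)$ have an exact $4$-contact at the origin.

\subsection{A double limit cycle}\label{Ex:2}

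As in \cite[Section 4]{AP}, we choose integer ratios of eigenvalues, so that the half-return curves are algebraic. Here both will be conics. Let $k=\sqrt{40}$ and
\begin{align*}
X_+&=x\,\partial_x+(14-3x-2y)\,\partial_y,\\
X_-&=(x-11-k)\,\partial_x+(11-k-x+2y)\,\partial_y.
\end{align*}
The eigenvalues are $1,-2$ for $X_+$ and $1,2$ for $X_-$, so $X$ is of D-D type. The components have the first integrals
\[
I_+=x^2(7-x-y),\qquad I_-=\frac{(11+k-x)^2}{11-x+y}.
\]
Over $3\leqslant x\leqslant6$, the levels $I_+=36$ and $I_-=13+2k$ are the arcs
\[
y=\frac{(x-3)(6-x)(x+2)}{x^2},\qquad y=-\frac{(x-3)(6-x)}{13+2k}.
\]
The field $X_+$ runs along the first from left to right, and $X_-$ runs along the second from right to left. Both arcs are transverse to $\Sigma$, so they form a crossing closed orbit.

Near $(a,b)=(3,6)$, the functions $s=a+b$ and $q=ab$ are analytic coordinates. The equation $I_+(a,0)=I_+(b,0)$ becomes $q=s^2-7s$. Since $I_-(x,0)=(11-x)+40/(11-x)+2k$, the equation $I_-(a,0)=I_-(b,0)$ becomes $(11-a)(11-b)=40$, that is, $q=11s-81$. The difference is
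\[
(s^2-7s)-(11s-81)=(s-9)^2 .
\]
So $\Gamma_+$ and $\Gamma_-$ have an exact $2$-contact at $(3,6)$, and the closed orbit is a limit cycle of multiplicity two.

\section{The number of limit cycles and proof of Theorem \ref{Teo:B}}\label{S:count}

The family of midpoint functions is invariant under dilations, and this turns Proposition \ref{Propo:key} into a global statement. The idea of applying Rolle's theorem to the ratio of the half-lengths at equal slope is in \cite[Section 3.2]{XuYu}.

\begin{proof}[Proof of Theorem \ref{Teo:B}]
Assume that $X$ has a limit cycle. By Corollary \ref{Corol:cycles} and \eqref{eq:graph}, distinct limit cycles give distinct isolated positive zeros of
\[
d(t)=r_++c_+(t)-r_--c_-(t),
\]
with the same multiplicities. In particular $d$ is not constant. By Proposition \ref{Propo:key}, every positive zero of $d'$ is simple. By Rolle's theorem, it suffices to show that $d'$ has at most one positive zero.

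Suppose that $p_+(t_j)=p_-(t_j)=:v_j$ for $j=1,2$, with $0<t_1<t_2$. The functions $c_\pm$ do not both vanish identically, so by Lemma \ref{Lema:ode} we may assume that $p_\pm'>0$ for $t>0$. Let $\tau_\pm$ be the inverse function of $p_\pm$. The ratio $\tau_+/\tau_-$ equals $1$ at $v_1$ and $v_2$, so it has a critical point $v$ between them. Let $\lambda>0$ be its value there. Then $\tau_+$ and $\lambda\tau_-$ have the same value and the same derivative at $v$.

Now $\lambda\tau_-$ is the inverse of the derivative of the midpoint function $\tilde c(t)=\lambda c_-(t/\lambda)$. So $c_+$ and $\tilde c$ have the same first and second derivatives at $\tau_+(v)$, and Proposition \ref{Propo:key} gives $c_+=\tilde c$. Hence $\tau_+=\lambda\tau_-$, and evaluation at $v_1$ gives $\lambda=1$. Thus $c_+=c_-$ and $d$ is constant, a contradiction.
\end{proof}

\end{document}
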